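\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ld}{\lvert\log\delta\rvert}

\begin{document}
\title{Optimal stability and the optimal region for a semi-linear wave equation with one dimensional measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of the potential $a(x,t)$ in $\square u+au^m=0$, $m\ge2$, on $\R^{n+1}$ when each experiment returns one number: the inner product of the Neumann data with a fixed function. For $H^{s+1}$ inputs and $C^{s+1}$ potentials, we show that the optimal H\"older exponent in the stability theorem of Lassas, Liimatainen, Potenciano-Machado and Tyni is $(s+1)/(3s+4)$. It is attained if $m=2$ or $n\le3$, and up to a logarithm otherwise. We also remove the assumptions on the support of $a$ and on the observation time. On a convex domain with $n\ge2$, one measurement function determines $a$ in the whole causal diamond. For $m\ge3$ the optimal exponent in the diamond takes two values, and we locate the surface where it jumps.
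\end{abstract}

This paper is about the inverse problem of finding the potential $a$ in
\begin{equation}\label{eq:main}
\begin{cases}
\square u+a(x,t)u^m=0&\text{in }Q=\Omega\times(0,T),\\
u=f&\text{on }\Sigma=\p\Omega\times(0,T),\\
u=\p_tu=0&\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary, $m\ge2$ is an integer and $\square=\p_t^2-\Delta$. Small boundary values $f$ give a unique small solution $u_f$, and the Dirichlet-to-Neumann map (DN map) sends $f$ to $\p_\nu u_f|_\Sigma$. We observe only the real number
\[
\lambda_a(f)=\langle\psi,\p_\nu u_f\rangle_{L^2(\Sigma)},
\]
where the function $\psi$ is the same in all experiments.

For linear wave equations, time-independent coefficients can be found by the boundary control method, see \cite{KKL}, and time-dependent potentials from their integrals along light rays \cite{St}. Kurylev, Lassas and Uhlmann \cite{KLU} discovered that non-linear interactions of waves give information that is not available in the linear case. Their approach is now called higher order linearization.

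The map $\lambda_a$ was introduced by Lassas, Liimatainen, Potenciano-Machado and Tyni \cite{LLPT1}. They consider potentials bounded in $C^{s+1}$ and supported in $\Omega\times[t_1,t_2]$, where $t_1$ and $T-t_2$ exceed the diameter of a ball containing $\Omega$. For a particular $\psi$ and inputs small in $H^{s+1}(\Sigma)$, they prove H\"older stability in $L^\infty$ with the exponent
\begin{equation}\label{eq:old}
\frac{m-1}{(2m-1)(m(s+2)+1)}\quad(n=1),\qquad
\frac{m-1}{2n(2m-1)(m(s+2)+1)}\quad(n\ge2).
\end{equation}
Salo and Tzou \cite{ST} proved uniqueness from similar data for elliptic equations.

The later stability results known to us use function-valued data. On Lorentzian manifolds and for $m\ge4$, the DN map gives the exponent $8(m-1)/(2m(m-1)(8s-n+13)+2m-1)$ on compact subsets of the causal diamond \cite{LLPT2}. He and Lu \cite{HL} obtain $1/(4m(s+2)+n+8)$ for $m\ge3$ from a linearized Neumann-to-Dirichlet map. See \cite{BKV,CLZ} for equations with further unknown coefficients and \cite{AHT} for numerical reconstruction. Anttila and Tyni \cite{AT} recently proved uniqueness in the causal diamond of a convex domain from the full DN map, also for non-smooth non-linearities.

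We now state our results. Fix integers $s$ and $k$ with $k\ge s+1>(n+1)/2$, and fix $L>0$.

\begin{definition}[Potentials, inputs and measurement functions]
The class $\mathcal P$ consists of the real $a\in C^k(\overline Q)$ with $\norm a_{C^k}\le L$. The class $\mathcal F$ consists of the real $f$ with $\norm f_{H^{s+1}(\Sigma)}\le\eps_0$ and $\p_t^lf|_{t=0}=0$ for $l\le s$, where $\eps_0>0$ is small and fixed. A measurement function is any $\psi=v_0|_\Sigma$, where $v_0\in C^\infty(\overline Q)$ is real, $\square v_0=0$, and $v_0=\p_tv_0=0$ at $t=T$.
\end{definition}

For $x\in\overline\Omega$ and $\theta\in S^{n-1}$ put
\[
h(x,\theta)=\max_{y\in\overline\Omega}\,(x-y)\cdot\theta,\qquad
d_-(x)=\min_\theta h(x,\theta),\qquad d_+(x)=\max_\theta h(x,\theta).
\]
Thus $h(x,\theta)$ is the time that a plane front with direction $\theta$ needs to reach $x$ after it first touches $\overline\Omega$. Moreover, $d_+(x)$ is the distance from $x$ to the farthest point of $\p\Omega$, and $d_-(x)=\operatorname{dist}(x,\p\Omega)$ if $\Omega$ is convex. Let
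\[
D_\pm=\{(x,t)\in Q:\ t>d_\pm(x),\ v_0(x,t)\neq0\},\qquad\text{so that }D_+\subset D_-.
\]
Appendix~\ref{app} gives a $\psi$ for which $D_-=\{d_-(x)<t<T-d_-(x)\}$. For convex $\Omega$ this is the causal diamond.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $n\ge2$, $m\ge2$ and $a_1,a_2\in\mathcal P$. If $\lambda_{a_1}=\lambda_{a_2}$ on $\mathcal F$, then $a_1=a_2$ in $D_-$. If $\Omega$ is convex, the conclusion fails at every point of $Q\setminus\overline{D_-}$.
\end{theorem}

For stability we assume that $0<\delta\le1/e$ and
\begin{equation}\label{eq:data}
|\lambda_{a_1}(f)-\lambda_{a_2}(f)|\le\delta\quad\text{for all }f\in\mathcal F.
\end{equation}
The relevant exponents are
\[
\sigma_2=\frac{k}{k+2s+3},\qquad \sigma_3=\frac{k}{k+3s+4-n/2}<\sigma_2 .
\]

\begin{theorem}[Stability]\label{thm:stab}
Let $a_1,a_2\in\mathcal P$ satisfy \eqref{eq:data}, and let $W$ be compact.
\begin{enumerate}
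\item[(a)] Let $W\subset D_+$. Assume either that $m\ge3$ and $n\ge2$, or that for a given $\eta_0>0$
\begin{equation}\label{eq:S}
\supp(a_1-a_2)\subset\{t\ge d_+(x)+\eta_0\}.
\end{equation}
Then $\norm{a_1-a_2}_{L^\infty(W)}\le C(\delta\ld^{m-2})^{\sigma_2}$.
\item[(b)] Let $W\subset D_-$, $m\ge3$ and $n\ge2$. Then $\norm{a_1-a_2}_{L^\infty(W)}\le C(\delta\ld^{m-3})^{\sigma_3}$.
\end{enumerate}
The constant $C$ is independent of $a_1$, $a_2$ and $\delta$.
\end{theorem}

\begin{theorem}[No logarithm for $n\le3$]\label{thm:end}
Let $n\le3$ and $m\ge2$, and let $W\subset D_+$ be compact. If $a_1,a_2\in\mathcal P$ satisfy \eqref{eq:data} and $\supp(a_1-a_2)\subset W$, then $\norm{a_1-a_2}_{L^\infty(Q)}\le C\delta^{\sigma_2}$, with $C$ independent of $a_1$, $a_2$ and $\delta$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Let $\psi$ be any measurement function, and let $\OO\subset Q$ be a neighbourhood of $p=(x_p,t_p)$. Let $j=2$, or let $j=3$, $n\ge2$, and assume that for some $\theta_0\in S^{n-1}$
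\begin{equation}\label{eq:ray}
x_p-t\theta_0\in\Omega\quad\text{for all }t\in[0,t_p].
\end{equation}
There is $c>0$ such that for every small $\delta$ some $a_1,a_2\in\mathcal P\cap C_c^\infty(\OO)$ satisfy \eqref{eq:data} and $|a_1(p)-a_2(p)|\ge c\delta^{\sigma_j}$.
\end{theorem}

For convex $\Omega$, condition \eqref{eq:ray} means exactly that $t_p<d_+(x_p)$. So for $m\ge3$ and $n\ge2$, the optimal exponent in $D_-$ is $\sigma_2$ above the surface $t=d_+(x)$ and $\sigma_3$ below it.

In the setting of \cite{LLPT1} we have $k=s+1$, and $v_0=1$ and $t>d_+(x)$ on $\Omega\times[t_1,t_2]$. This gives the following.

\begin{corollary}
Under the assumptions of \cite[Theorem 2]{LLPT1}, let the potentials be supported in a compact set $W\subset\Omega\times[t_1,t_2]$. If $m=2$ or $n\le3$, then
\[
\norm{a_1-a_2}_{L^\infty}\le C\delta^{\frac{s+1}{3s+4}} .
\]
For all other $m$ and $n$ the same holds with $\delta\ld^{m-2}$ in place of $\delta$. If $W$ has interior points, no larger exponent is possible.
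\end{corollary}

For example, if $n=m=3$ and $s=2$, the exponent $1/195$ in \eqref{eq:old} becomes $3/10$. We always have $\sigma_2\ge2/7$, and $\sigma_3\ge1/4$ for $n\ge2$, whereas the earlier exponents above tend to zero as $m$ or $s$ grows. Three questions remain open. We do not know whether the remaining logarithms are necessary. For $m=2$ we prove only uniqueness when \eqref{eq:S} fails. For non-convex $\Omega$ we do not claim that the regions $D_\pm$ are optimal.

Let us describe the proofs. Put
\[
N=n+1,\qquad \kappa=s+1-n/2,\qquad\text{so that}\qquad\sigma_j=\frac{k}{k+N+j\kappa}.
\]
As in \cite{LLPT1}, the $m$th linearization of the data gives $\int av_0v_1\cdots v_m$ for linear waves $v_i$. We compute it by polynomial approximation at amplitudes of size one, which costs at most a logarithm. This is the principle behind stable extrapolation of analytic functions, cf.\ \cite{DT}.

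A wave of frequency $\tau$ and unit $H^{s+1}$ norm can reach the height $\tau^{-\kappa}$ by focusing. A bump in $a$ of width $1/\tau$ and height $\tau^{-k}$, probed by $j$ such waves, therefore gives a signal of size $\tau^{-k-N-j\kappa}$. We write each Littlewood--Paley kernel exactly as a sum of products of $j$ focusing waves. Two waves suffice if all directions are available, and three otherwise. The fact that three nearby light-like covectors can generate a distant one was used in \cite{CLOP}. The examples in Theorem~\ref{thm:opt} are oscillating bumps, in the tradition of \cite{Ma}, whose frequencies cannot be reached with fewer than $j$ waves.

Section~\ref{sec:forward} treats the forward problem and derives the basic integral estimate. Theorems~\ref{thm:uniq} and~\ref{thm:stab} are proved in Section~\ref{sec:proofs}, Theorem~\ref{thm:end} in Section~\ref{sec:end}, and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}. Two auxiliary arguments are in the appendix.

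\section{Forward problem and the integral estimate}\label{sec:forward}

We write $X=(x,t)$ and $E^l=\bigcap_{i\le l}C^i([0,T];H^{l-i}(\Omega))$. A function of class $H^l$ on $Q$ or $\Sigma$ is called \emph{causal} if its extension by zero to $t<0$ is still of class $H^l$. We use the following result from \cite{LLT} and \cite[Theorem 2.45]{KKL}, in the form of \cite[Corollary 2]{LLPT1}.

\begin{theorem*}[Linear equation]
Let $l\ge0$ be an integer, and let $F\in H^l(Q)$ and $f\in H^{l+1}(\Sigma)$ be causal. The solution of $\square w=F$, $w|_\Sigma=f$, with zero initial data is causal and satisfies
\[
\norm w_{E^{l+1}}+\norm{\p_\nu w}_{H^l(\Sigma)}\le C(\norm F_{H^l(Q)}+\norm f_{H^{l+1}(\Sigma)}).
\]
\end{theorem*}

Let $GF$ denote the solution with $f=0$. Put $r=\lfloor n/2\rfloor\le s$, and let $\A$ be the space of complex causal functions in $H^r(Q)\cap L^\infty(Q)$. It is a Banach algebra by the Gagliardo--Nirenberg inequalities. Since $E^{r+1}\subset L^\infty$, the operator $G$ is bounded on $\A$.

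\begin{proposition}\label{prop:J}
There is $\rho>0$ such that for $a\in\mathcal P$ and $\norm v_\A<\rho$ the equation $u=v-G(au^m)$ has a unique solution with $\norm u_\A<2\rho$. The function
\[
J_a(v)=\int_Qav_0u^m\,dX=\int_Qav_0v^m\,dX+O(\norm v_\A^{2m-1})
\]
is holomorphic in $v$, and bounded uniformly in $a$. If $f\in\mathcal F$ and $v$ is the linear wave with boundary value $f$ and zero initial data, then $u=u_f$ and
\begin{equation}\label{eq:green}
\lambda_a(f)=\lambda_0(f)+J_a(v).
\end{equation}
\end{proposition}

\begin{proof}
For small $\rho$, the map $u\mapsto v-G(au^m)$ is a contraction of the ball of radius $2\rho$. Its iterates are polynomials in $v$ and converge uniformly, so $u$ is holomorphic in $v$. Also $u-v=O(\norm v_\A^m)$. For small $\eps_0$ the linear wave of any $f\in\mathcal F$ has norm less than $\rho$, and then $u$ solves \eqref{eq:main}. Bounded solutions of finite energy are unique, so $u$ is the small solution used in \cite{LLPT1}. Green's formula for $u-v$ and $v_0$ gives \eqref{eq:green}.
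\end{proof}

The next lemma takes the place of finite differences. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:poly}
Let $g$ be holomorphic near the polydisc $\{|\eps_i|\le R_i\}\subset\mathbb C^d$, where $R_i\ge2$. If $|g|\le K$ on the polydisc and $|g|\le\delta$ on $[-1,1]^d$, then
\[
|\p^\beta g(0)|\le C_{\beta,d}\,\delta\prod_{i=1}^d\Big(1+\frac{\log_+(K/\delta)}{\log R_i}\Big)^{\beta_i}.
\]
\end{lemma}

A \emph{test wave} is a smooth complex solution of $\square v=0$ on $\overline\Omega\times\R$ that vanishes for $t\le0$. From now on
\[
b=a_1-a_2,\qquad B=1_Q\,b\,v_0 .
\]

\begin{proposition}[Integral estimate]\label{prop:int}
Assume \eqref{eq:data}. Let $v_1,\dots,v_m$ be test waves such that $\norm{v_i}_{H^{s+1}(\Sigma)}+R_i\norm{v_i}_\A\le A_i$, where $R_i\ge2$. Then
\[
\Big|\int Bv_1\cdots v_m\,dX\Big|\le C\delta\prod_{i=1}^mA_i\Big(1+\frac{\ld}{\log R_i}\Big).
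\]
\end{proposition}

\begin{proof}
By taking real and imaginary parts we may assume that the $v_i$ are real. Put $c=\min(\eps_0,\rho/2)/m$ and
\[
g(\eps)=(J_{a_1}-J_{a_2})\Big(c\sum_i\eps_iv_i/A_i\Big).
\]
By Proposition~\ref{prop:J}, $g$ is holomorphic and bounded by a fixed constant for $|\eps_i|\le R_i$. By \eqref{eq:data} and \eqref{eq:green}, $|g|\le\delta$ on $[-1,1]^m$. Since
\[
\p_1\cdots\p_mg(0)=\frac{m!\,c^m}{A_1\cdots A_m}\int Bv_1\cdots v_m\,dX,
\]
Lemma~\ref{lem:poly} gives the claim.
\end{proof}

\section{Proofs of the uniqueness and stability results}\label{sec:proofs}

\subsection{Plane waves and focusing waves}

Let $\ell_\theta=(-\theta,1)\in\R^N$. For $p=(x_p,t_p)\in Q$ put $\phi_\theta(X)=\ell_\theta\cdot(X-p)$. Suppose that $U\subset S^{n-1}$ is open, $\eta>0$, and
\begin{equation}\label{eq:acc}
t_p-h(x_p,\theta)\ge\eta\quad\text{for }\theta\in U.
\end{equation}
If $p\in D_+$ we can take $U=S^{n-1}$. If $p\in D_-$ we can take a small neighbourhood of some direction. For $p$ in a compact subset of $D_\pm$, finitely many choices of $U$ and $\eta$ suffice. The constants below are therefore uniform on such sets.

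Fix $\chi\in C_c^\infty(-\eta,\eta)$ equal to $1$ on $[-\eta/2,\eta/2]$. By \eqref{eq:acc}, $\phi_\theta\le-\eta$ on $\overline\Omega\times(-\infty,0]$ for $\theta\in U$. Hence $\chi(\phi_\theta)F(\phi_\theta)$ is a test wave for every smooth $F$. For $\theta_0\in U$ we also note that
\begin{equation}\label{eq:slab}
\chi(\phi_\theta)=1\ \text{ on }\ \overline Q\cap\supp\chi(4\phi_{\theta_0})\qquad\text{if }|\theta-\theta_0|\le\frac{\eta}{4\operatorname{diam}\Omega}.
\end{equation}

For $g\in C_c^\infty(\R\times U)$ and $\tau\ge1$ let $\check g(y,\theta)=\int g(\alpha,\theta)e^{i\alpha y}d\alpha$, and define
\[
V[g](X)=\int\check g(\ell_\theta\cdot X,\theta)\,d\theta,\qquad
v[g,\tau]=\int\chi(\phi_\theta)\,\check g(\tau\phi_\theta,\theta)\,d\theta .
\]
For $n=1$ we use the counting measure on $S^0$. The function $v[g,\tau]$ is a test wave that focuses at $p$. As $\check g$ decays rapidly in $y$,
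\begin{equation}\label{eq:cut}
\norm{v[g,\tau]-V[g](\tau(\cdot-p))}_{C^{s+1}(\overline Q)}\le C_l\tau^{-l}\norm g\quad\text{for every }l.
\end{equation}
Here and below, $g$ is supported in a fixed compact set and $\norm g$ is a $C^{l'}$ norm of sufficiently high order.

\begin{lemma}\label{lem:norm}
We have $\norm{v[g,\tau]}_{H^{s+1}(\Sigma)}\le C\tau^\kappa\norm g$ and $\norm{v[g,\tau]}_\A\le C\norm g$.
\end{lemma}

\begin{proof}
Let $\norm g=1$. By \eqref{eq:cut} it suffices to estimate
\[
V(X):=V[g](\tau(X-p))=\frac1\tau\int e^{i\omega(t-t_p)}\int g(\omega/\tau,\theta)e^{-i\omega(x-x_p)\cdot\theta}\,d\theta\,d\omega .
\]
Clearly $|V|\le C$. Plancherel's theorem in $t$ and stationary phase in $\theta$ give
\[
\sum_{|\beta|\le l}\int_\R|\p^\beta V(x,t)|^2dt\le\frac C{\tau^2}\int_{|\omega|\le C\tau}\langle\omega\rangle^{2l}(1+|\omega||x-x_p|)^{1-n}\,d\omega .
\]
The integral of $(1+|\omega||x-x_p|)^{1-n}$ over $\Omega$ is at most $C\langle\omega\rangle^{1-n}$. So is its integral over $\p\Omega$, because $x_p$ stays away from $\p\Omega$. If $2l+1\ge n$, the $H^l$ norms of $V$ on $Q$ and $\Sigma$ are therefore at most $C\tau^{l-n/2}$. Take $l=s+1$ and $l=r$.
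\end{proof}

\begin{lemma}\label{lem:syn}
Let $\widehat\Phi\in C_c^\infty(\R^N\setminus0)$. Let $j=2$ and $U=S^{n-1}$, or let $j=3$, $n\ge2$, and let $U$ be any non-empty open set. There are countably many smooth functions $g_i^I$, supported in one compact subset of $\R\times U$, such that
\[
\Phi=\sum_IV[g_1^I]\cdots V[g_j^I],\qquad\sum_I\prod_{i=1}^j\norm{g_i^I}_{C^l}<\infty\quad\text{for every }l.
\]
If $j=2$, we may require that $\theta_1\cdot\theta_2\le0$ on $\supp g_1^I\times\supp g_2^I$.
\end{lemma}

\begin{proof}
Define $\pi:(\R\times U)^j\to\R^N$ by $\pi=\sum_i\alpha_i\ell_{\theta_i}$. The range of $d\pi$ contains each $\ell_{\theta_i}$, and it contains $\theta_i^\perp\times\{0\}$ when $\alpha_i\ne0$. We claim that each $\zeta=(\xi,\omega)\neq0$ is the image of a point where $d\pi$ is onto.

If $j=2$, choose a line $\Pi\subset\R^n$ through $0$ and $\xi$, and let $\theta_1=-\theta_2$ be its unit vectors. If $j=3$, choose a two-dimensional subspace $\Pi$ that contains $\xi$ and meets $U$, and choose three distinct points $\theta_i\in\Pi\cap U$. In both cases the $\ell_{\theta_i}$ form a basis of $\Pi\times\R$. Thus $\zeta=\sum\alpha_i\ell_{\theta_i}$ with some $\alpha_i\ne0$. Since $\theta_i^\perp\supset\Pi^\perp$, the claim follows.

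Near such a point, $\pi$ is a projection in suitable coordinates. Hence every smooth density supported near $\zeta$ is the push-forward of a smooth density supported near that point. A partition of unity on $\supp\widehat\Phi$ gives $\Gamma\in C_c^\infty((\R\times U)^j)$ with
\[
\Phi(X)=\int\Gamma\,e^{iX\cdot\pi}\,d\alpha_1d\theta_1\cdots d\alpha_jd\theta_j .
\]
If $j=2$, we can take $\Gamma$ supported near $\theta_1=-\theta_2$. Split $\Gamma$ into finitely many pieces, each supported in a product of small coordinate boxes. Expand each piece in a Fourier series, and multiply the terms by a product of cut-off functions. This writes $\Gamma$ as $\sum_Ig_1^I\otimes\dots\otimes g_j^I$ with the required bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq}}

Let $p\in D_-$, $\theta_0\in U$ and $v_*=\chi(4\phi_{\theta_0})$. For $\theta$ near $\theta_0$ choose
\[
v_1=\chi(\phi_\theta)e^{i\alpha\phi_\theta},\qquad v_2=v_*e^{i\alpha_0\phi_{\theta_0}},\qquad v_3=\dots=v_m=v_* .
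\]
Let $\delta\to0$ in Proposition~\ref{prop:int} and use \eqref{eq:slab}. We find that the Fourier transform of $Bv_*^{m-1}$ vanishes at all points $\alpha\ell_\theta+\alpha_0\ell_{\theta_0}$. These points fill a set with non-empty interior, since $d\pi$ for $j=2$ is onto when $\theta\ne\theta_0$ and $\alpha\ne0$. The Fourier transform is entire, so $Bv_*^{m-1}=0$. As $v_*(p)v_0(p)\ne0$, we get $b(p)=0$.

Now let $\Omega$ be convex, and let $a\in\mathcal P$ be supported in $Q\setminus\overline{D_-}$. By finite speed of propagation, $u_f=0$ where $t\le d_-(x)$. Thus $av_0u_f^m=0$, and $\lambda_a=\lambda_0$ by \eqref{eq:green}. \qed

\subsection{Proof of Theorem \ref{thm:stab}}

Let $j=2$ in case (a) and $j=3$ in case (b). We may assume that $\delta$ is small. Fix $p\in W$, the corresponding set $U$, and $\theta_0\in U$.

\medskip\noindent\textbf{Step 1.} We choose a test wave $v_*$ such that $B_*=Bv_*^{m-2}$ satisfies
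\begin{equation}\label{eq:low}
|\widehat{B_*}(\zeta)|\le C\delta\ld^m\langle\zeta\rangle^{3s+3}.
\end{equation}

Suppose first that we are in case (a) and \eqref{eq:S} holds. Let $\chi_+$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eta_0,\infty)$. Each $\chi_+(t-h(x,\theta))$ is a plane test wave that equals $1$ on $\supp B$. Let $v_*$ be one of them, so that $B_*=B$. Write $-\zeta=\alpha_1\ell_{\theta_1}+\alpha_2\ell_{\theta_2}$ with $\theta_2=-\theta_1$ and $|\alpha_i|\le|\zeta|$. Apply Proposition~\ref{prop:int} to the waves $\chi_+(t-h(x,\theta_i))e^{i\alpha_i\phi_{\theta_i}}$, $i=1,2$, and $m-2$ copies of $v_*$. With $R_i=2$ this gives \eqref{eq:low}.

In the remaining cases $m\ge3$ and $n\ge2$, and we let $v_*=\chi(4\phi_{\theta_0})$. Given $\zeta=(\xi,\omega)$, choose a unit vector $e\perp\theta_0$ with $\xi\in\operatorname{span}(\theta_0,e)$. Put $\theta_{1,2}=\theta_0\cos\gamma_0\pm e\sin\gamma_0$, with $\gamma_0>0$ small and fixed. Then $-\zeta=\sum_{i=0}^2\alpha_i\ell_{\theta_i}$ with $|\alpha_i|\le C|\zeta|$. Apply Proposition~\ref{prop:int} to
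\[
\chi(\phi_{\theta_1})e^{i\alpha_1\phi_{\theta_1}},\qquad\chi(\phi_{\theta_2})e^{i\alpha_2\phi_{\theta_2}},\qquad v_*e^{i\alpha_0\phi_{\theta_0}},
\]
and $m-3$ copies of $v_*$. By \eqref{eq:slab} this gives \eqref{eq:low}.

In all cases $B$, $B_*$ and $Bv_*^{m-j}$ agree on a ball of fixed radius around $p$.

\medskip\noindent\textbf{Step 2.} Let $\widehat{\Phi_0}$ be smooth and radial, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. Let $S_\tau$ be convolution with $\tau^N\Phi_0(\tau\,\cdot)$. Then $P_\tau=S_\tau-S_{\tau/2}$ is convolution with $\tau^N\Phi(\tau\,\cdot)$, where $\Phi$ is even and Lemma~\ref{lem:syn} applies to it. Fix $\gamma>0$. We claim that
\begin{equation}\label{eq:high}
|P_\tau B_*(p)|\le C_\gamma\,\delta\ld^{m-j}\tau^{N+j\kappa}\qquad\text{for }\tau\ge\delta^{-\gamma}.
\end{equation}
Indeed, by Lemma~\ref{lem:syn}, \eqref{eq:cut} and the rapid decay of $\Phi$,
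\[
P_\tau B_*(p)=\tau^N\sum_I\int Bv_*^{m-j}\prod_{i=1}^jv[g_i^I,\tau]\,dX+O(\tau^{-l})
\]
for every $l$. The error is $O(\delta)$ if $l\ge1/\gamma$. By Lemma~\ref{lem:norm}, we can use Proposition~\ref{prop:int} with $A_i=C\tau^\kappa\norm{g_i^I}$ and $R_i=2\tau^\kappa$ for the focusing waves. For these waves $\ld/\log R_i$ is bounded. Each copy of $v_*$ contributes a factor $C\ld$. Summing over $I$ proves \eqref{eq:high}.

\medskip\noindent\textbf{Step 3.} Choose powers of two $\tau_0$ and $\tau_1$ with
\[
\tau_0^{-k-N-j\kappa}\sim\delta\ld^{m-j},\qquad\tau_1^{N+3s+3}\sim\tau_0 .
\]
By \eqref{eq:low}, $|S_{\tau_1}B_*(p)|\le C\delta\ld^m\tau_0\le C\tau_0^{-k}$. By \eqref{eq:high}, the sum of $|P_\tau B_*(p)|$ over dyadic $\tau\in(\tau_1,\tau_0]$ is at most $C\tau_0^{-k}$. Finally, $B_*$ is bounded, it is bounded in $C^k$ near $p$, and all moments of $\Phi_0$ of positive order vanish. Taylor's formula thus gives $|B_*(p)-S_{\tau_0}B_*(p)|\le C\tau_0^{-k}$. Altogether
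\[
|b(p)v_0(p)|\le C\tau_0^{-k}\le C(\delta\ld^{m-j})^{\sigma_j}.
\]
Since $|v_0|$ is bounded below on $W$, the proof is complete. \qed

\begin{remark}
For potentials supported in $\Omega\times[t_1,t_2]$ as in \cite{LLPT1}, the constant can be made independent of $W$ at the cost of one logarithm. In that case $B$ is bounded in $C^k(\R^N)$, and the distance from $x_p$ to $\p\Omega$ enters only in Lemma~\ref{lem:norm}. Uniformly in $x_p\in\overline\Omega$, the boundary integral there is at most $C\langle\omega\rangle^{1-n}\log(2+|\omega|)$. Each of the two focusing waves then costs an extra factor $\ld^{1/2}$, and we obtain $\norm b_{L^\infty}\le C(\delta\ld^{m-1})^{\sigma_2}$.
\end{remark}

\section{Removal of the logarithm in dimensions $n\le3$}\label{sec:end}

We prove Theorem~\ref{thm:end}. Condition \eqref{eq:S} holds, so by Theorem~\ref{thm:stab} we may assume $m\ge3$. We take $j=2$ and the wave $v_*$ of the first case in Step 1, so that $B_*=B$. Let $M=\norm b_{L^\infty}$, and now choose powers of two with
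\[
\tau_0^{-k-N-2\kappa}\sim\delta,\qquad\tau_1^{N+3s+3}\sim\tau_0 .
\]
The idea is to replace the constant $K$ in Lemma~\ref{lem:poly} by a bound proportional to $M+\tau_0^{-k}$.

We first note that
\begin{equation}\label{eq:neg}
\norm b_{H^{-1}(\R^N)}\le C\norm B_{H^{-1}(\R^N)}\le C\tau_0^{-k-1}\ld^m .
\end{equation}
The first inequality holds because $v_0\ne0$ on $W$. For the second, bound $S_{\tau_1}B$ by \eqref{eq:low} and $B-S_{\tau_0}B$ by $\norm B_{H^k}\le C$. For $\tau_1<\tau\le\tau_0$ we have $\norm{P_\tau B}_{L^2}\le C\delta\ld^m\tau^{N+2\kappa}$. This follows from \eqref{eq:high} on a compact neighbourhood of $W$ in $D_+$, and from the rapid decay of $\Phi$ outside it.

\begin{lemma}\label{lem:hess}
Let $p\in W$, $\tau_1\le\mu_1,\mu_2\le C\tau_0$ and $R=e+\tau_0/\min\mu_i$. Let $g_1,g_2$ be supported in $1/2\le|\alpha|\le2$, with $\norm{g_i}\le1$ and $\theta_1\cdot\theta_2\le0$ on the product of their supports. Put $v_i=v[g_i,\mu_i]$ and
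\[
H(\eps)=D^2(J_{a_1}-J_{a_2})(\eps v_*)(v_1,v_2).
\]
Then $|H(\eps)|\le CR^C(M+\tau_0^{-k})\tau_0^{-N}$ for all $\eps$ in a fixed complex disc around $0$.
\end{lemma}

\begin{proof}
We write $\lesssim$ for an inequality up to a factor $CR^C$, and $L^aL^{a'}$ for $L^a(0,T;L^{a'}(\Omega))$.

\medskip\noindent\emph{A formula for $H$.} Let $a=a_2+\vartheta b$ with $0\le\vartheta\le1$, and let $u=\eps v_*-G(au^m)$. Put $q=mau^{m-1}$ and $\LL=\square+q$. Let $z$ solve $\LL z=0$, $z|_\Sigma=\psi$, with zero data at $t=T$. Since $k\ge2$, for small $\eps$ the iterations for $u$ and $z$ converge in $H^2(Q)\cap L^\infty(Q)$. Hence $u$ and $z$ are bounded in $E^3$, which is contained in $C^1(\overline Q)$ for $n\le3$. Below, $F$ denotes various fixed polynomials in $a,u,z$. By the equations for $u$ and $z$,
\begin{equation}\label{eq:F}
\norm F_{C^1}+\norm{\square F}_{L^\infty}\le C.
\end{equation}

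Let $w_i$ solve $\LL w_i=0$, $w_i|_\Sigma=v_i$, with zero initial data, and put $A=m(m-1)au^{m-2}z$. Differentiating the equation twice and pairing with $z$ gives
\[
D^2J_a(\eps v_*)(v_1,v_2)=\int_QAw_1w_2\,dX .
\]
Let a dot denote $\p_\vartheta$. Then
\[
\LL\dot u=-bu^m,\qquad\LL\dot z=-\dot qz,\qquad\LL\dot w_i=-\dot qw_i,
\]
with zero boundary data and zero initial or final data. Let $z_i$ solve $\LL z_i=Aw_i$ with zero boundary and final data. Green's formula gives
\[
H(\eps)=\int_0^1\int_Q\big(\dot Aw_1w_2-\dot q\,w_1z_2-\dot q\,w_2z_1\big)\,dX\,d\vartheta .
\]
Call $w_i-v_i$ and $z_i$ \emph{remainders}. The inner integral is a finite sum of terms $\int FyY$. Here $y\in\{b,\dot u,\dot z\}$, and $Y$ is $v_1v_2$, $v_i\varrho$ or $\varrho\varrho'$, where $\varrho$ and $\varrho'$ are remainders.

\medskip\noindent\emph{Bounds for the factors.} For a forward or backward solution $y$ with zero Dirichlet and Cauchy data, the energy estimate and its dual read
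\[
\norm y_{E^1}\le C\norm{\LL y}_{L^2(Q)},\qquad
\norm y_{E^0}\le C\sup\Big\{\Big|\int_Q\varphi\,\LL y\Big|:\ \norm\varphi_{E^1}\le1,\ \varphi|_\Sigma=0\Big\}.
\]
We apply these first to $\dot u$ and then to $\dot z$. Using \eqref{eq:neg}, \eqref{eq:F} and $\supp b\subset W$, we get
\begin{equation}\label{eq:y}
\norm y_{E^1}+\norm{\square y}_{L^\infty L^2}\le CM,\qquad\norm y_{E^0}\le C\tau_0^{-k-1}\ld^m,\qquad y\in\{\dot u,\dot z\}.
\end{equation}

The spatial Fourier transform of $V[g_i](\cdot,t)$ is bounded and supported in $1/2\le|\xi|\le2$. Also $|V[g_i]|\le C(1+|t|)^{-(n-1)/2}$ by stationary phase. By scaling and \eqref{eq:cut}, and since $n\le3$,
\[
\norm{v_i}_{E^0}\lesssim\tau_0^{-n/2},\qquad\sup_t\norm{v_i}_{H^{-1}(\Omega)}\lesssim\tau_0^{-1-n/2},\qquad\norm{v_i}_{L^1L^\infty}\lesssim\tau_0^{-(n-1)/2}\ld .
\]
As $\LL(w_i-v_i)=-qv_i$ and $\LL z_i=Aw_i$, every remainder satisfies
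\[
\norm\varrho_{E^0}\lesssim\tau_0^{-1-n/2},\qquad\norm\varrho_{E^1}\lesssim\tau_0^{-n/2}.
\]
The embedding $H^1(\Omega)\subset L^6(\Omega)$ and interpolation give $\norm\varrho_{L^\infty L^3}\lesssim\tau_0^{-(n+1)/2}$.

Up to an error $O(\tau_0^{-l})$ for any fixed $l$, we have $v_1v_2=\Theta(\tau_0(X-p))$, where
\[
\Theta(X)=\int g_1g_2\,e^{iX\cdot\zeta}\,d\alpha_1d\theta_1d\alpha_2d\theta_2,\qquad\zeta=\tau_0^{-1}(\mu_1\alpha_1\ell_{\theta_1}+\mu_2\alpha_2\ell_{\theta_2}).
\]
The operator $\square$ multiplies the integrand by $-2\mu_1\mu_2\tau_0^{-2}\alpha_1\alpha_2(1-\theta_1\cdot\theta_2)$, which has modulus at least $cR^{-2}$. Dividing by this factor, we write $\Theta=\square\Theta_1$. The gradient of the phase in $(\alpha_1,\theta_1,\alpha_2,\theta_2)$ has length at least $c|X|/R$, because $\theta_1\cdot\theta_2\le0$. Integration by parts shows that $\Theta$, $\Theta_1$ and their derivatives are $\lesssim\langle X\rangle^{-l}$ for each fixed $l$.

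\medskip\noindent\emph{Conclusion.} These bounds give $\norm Y_{L^1(Q)}\lesssim\tau_0^{-N}$ for all three types of $Y$. So the terms with $y=b$ are $\lesssim M\tau_0^{-N}$.

Let $y\in\{\dot u,\dot z\}$. By \eqref{eq:F} and \eqref{eq:y}, $\norm{\square(Fy)}_{L^\infty L^2}\le CM$. Insert a cut-off near $p$, which causes an error $\lesssim M\tau_0^{-l}$, and move $\square$ from $\Theta_1$ to $Fy$. This gives
\[
\Big|\int Fy\,v_1v_2\Big|\lesssim M\tau_0^{-2}\norm{\Theta_1(\tau_0(\cdot-p))}_{L^1L^2}+M\tau_0^{-l}\lesssim M\tau_0^{-3-n/2}\le M\tau_0^{-N}.
\]
The other terms satisfy
\begin{align*}
\Big|\int Fy\,v_i\varrho\Big|&\le C\norm y_{E^0}\norm\varrho_{E^0}\norm{v_i}_{L^1L^\infty}\lesssim\tau_0^{-k-N-1/2}\ld^{m+1}\lesssim\tau_0^{-k-N},\\
\Big|\int Fy\,\varrho\varrho'\Big|&\le C\norm y_{L^\infty L^6}\norm\varrho_{E^0}\norm{\varrho'}_{L^\infty L^3}\lesssim M\tau_0^{-N-1/2}.\qedhere
\end{align*}
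\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Let $v_1,v_2$ be as in Lemma~\ref{lem:hess}. For small real $\eps$, repeat the proof of Proposition~\ref{prop:int} in the two directions $v_1,v_2$ at the point $\eps v_*$, with $R_i=2\mu_i^\kappa$. Since $\mu_i\ge\tau_1$, no logarithm appears, and $|H(\eps)|\le C\delta(\mu_1\mu_2)^\kappa$. This bound is at least $cR^{-2\kappa}\tau_0^{-k-N}$. Moreover, $H^{(m-2)}(0)=m!\int Bv_1v_2$. Lemma~\ref{lem:poly} in the variable $\eps$ and Lemma~\ref{lem:hess} now yield
\begin{equation}\label{eq:sharp}
\Big|\int Bv_1v_2\,dX\Big|\le C\delta\,\mathcal M\prod_{i=1}^2\mu_i^\kappa\log^{m-2}(e+\tau_0/\mu_i),\qquad\mathcal M=\log^{m-2}(e+M\tau_0^k).
\end{equation}

Let $\tau\in(\tau_1,\tau_0]$ be dyadic, and let $g$ be one of the functions $g_i^I$ of Lemma~\ref{lem:syn}. A dyadic partition of unity in $\alpha$ gives
\[
V[g](\tau X)=\sum_{\tau_1\le\mu\le C\tau}\frac\mu\tau\,V[g_\mu](\mu X),\qquad\norm{g_\mu}\le C\norm g .
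\]
Here $g_\mu$ is supported in $|\alpha|\le2$, and also in $|\alpha|\ge1/2$ if $\mu>\tau_1$. Insert this into the expansion of $P_\tau B(p)$ from Step 2, and use \eqref{eq:cut} at the scales $\mu$. For the terms with $\mu_1,\mu_2>\tau_1$ we use \eqref{eq:sharp}. For the others we use Proposition~\ref{prop:int}. The result is
\[
|P_\tau B(p)|\le C\delta\,\mathcal M\,\tau^{N+2\kappa}\log^{2m-4}(e+\tau_0/\tau)+C\delta\ld^m\tau^{N-1+\kappa}\tau_1^{1+\kappa}.
\]
The sum over dyadic $\tau\in(\tau_1,\tau_0]$ is at most $C\mathcal M\tau_0^{-k}$, since $\tau_1/\tau_0$ is comparable to a positive power of $\delta$. The remaining two parts of $B(p)$ are $O(\tau_0^{-k})$, as in Step 3. Taking the supremum over $p\in W$, we obtain
\[
M\tau_0^k\le C\log^{m-2}(e+M\tau_0^k).
\]
Hence $M\tau_0^k\le C$, that is, $M\le C\delta^{\sigma_2}$.
\end{proof}

\section{Proof of the optimality}\label{sec:opt}

We prove Theorem~\ref{thm:opt}. We may take $\OO$ to be a ball of small radius $\rho_0$ around $p$, such that the concentric ball of radius $10\rho_0$ lies in $Q$. The \emph{spectrum} of a function is the support of its Fourier transform. All constants are uniform in $f\in\mathcal F$.

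Let $\B$ be the Banach algebra of functions on $\R^N$ with the norm
\[
\norm F_\B=\norm F_{L^\infty}+\sup_X\norm F_{H^r(\{|\cdot-X|<1\})}.
\]
Multiply the forward fundamental solution of $\square$ by a cut-off function of $t$ that equals $1$ on $[-2\rho_0,2\rho_0]$. Let $G_0$ be convolution with this compactly supported distribution. It does not enlarge spectra, and it is bounded on $\B$ by the energy estimate and Sobolev embedding. By finite speed of propagation, $GF=G_0F$ in $\OO$ if $\supp F\subset\OO$.

\medskip\noindent\textbf{Step 1.} We split the linear wave $v$ with boundary value $f\in\mathcal F$. Let $\mathcal C_2$ be the light cone $\{\alpha\ell_\theta:\alpha\in\R,\ \theta\in S^{n-1}\}$. Let $\mathcal C_3=\{\alpha\ell_\theta:\alpha\in\R,\ \theta\cdot\theta_0\le\beta_0\}$, where $\beta_0<1$ is close to $1$. We claim that for fixed $\epsilon>0$ and large $\tau$,
\begin{equation}\label{eq:split}
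v=v^{\rm lo}+v^{\rm hi}+v^{\rm err}\quad\text{in }\OO,
\end{equation}
where the three terms have the following properties:
\begin{itemize}
\item $\norm{v^{\rm lo}}_\B\le C$, and $v^{\rm lo}$ has spectrum in $|\zeta|\le2\epsilon\tau$;
\item $\norm{v^{\rm hi}}_\B\le C\tau^{-\kappa}$, and $\widehat{v^{\rm hi}}$ is a finite measure on $\mathcal C_j$;
\item $\norm{v^{\rm err}}_\B\le C_l\tau^{-l}$ for every $l$.
\end{itemize}

Cut off the Cauchy data of $v$ at $t=t_p$ outside $|x-x_p|\le3\rho_0$, and let $\tilde v$ be the resulting wave on $\R^N$. Its data are bounded in $H^{s+1}\times H^s$ and have fixed compact support. Thus $\tilde v$ is bounded in $\B$, and $\tilde v=v$ on the doubled ball $2\OO$. For any wave $w$ on $\R^N$ with data bounded in $H^{s+1}\times H^s$, the Fourier representation and the Cauchy--Schwarz inequality give $\norm{(1-S_{\epsilon\tau})w}_\B\le C\tau^{-\kappa}$. For $j=2$ we can therefore take $v^{\rm lo}=S_{\epsilon\tau}\tilde v$ and $v^{\rm hi}=\tilde v-v^{\rm lo}$.

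Let $j=3$. By \eqref{eq:ray}, if $\rho_0$ is small, the backward light rays from $2\OO$ with directions $\theta$ near $\theta_0$ stay in $\Omega$ until a negative time. The wave $v$ vanishes at negative times. By propagation of singularities \cite[Theorem 26.1.1]{Ho}, its wave front set contains no point $(X,\pm\ell_\theta)$ with $X\in2\OO$ and $\theta$ near $\theta_0$.

Choose a Fourier multiplier $Z$ of order zero whose symbol vanishes near the origin and outside a small conic neighbourhood of $\pm\ell_{\theta_0}$. We require the symbol to equal $1$ at $\alpha\ell_\theta$ when $|\alpha|\ge1$ and $\theta\cdot\theta_0\ge\beta_0$. Then $Z\tilde v$ is smooth in $2\OO$. Fix $\chi_1\in C_c^\infty(2\OO)$ equal to $1$ on $\OO$. By the closed graph theorem, $\chi_1Z\tilde v$ is bounded in every $C^l$. So \eqref{eq:split} holds with
\[
v^{\rm hi}=(1-S_{\epsilon\tau})(\tilde v-Z\tilde v),\qquad v^{\rm lo}=S_{\epsilon\tau}(\tilde v-Z\tilde v+\chi_1Z\tilde v),\qquad v^{\rm err}=(1-S_{\epsilon\tau})\chi_1Z\tilde v .
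\]

In both cases the smooth function $v_0$ splits in $\OO$ as $v_0^{\rm lo}+v_0^{\rm err}$, with the same properties.

\medskip\noindent\textbf{Step 2.} We choose a frequency $\zeta_0$ outside the closure of the sum of $j-1$ copies of $\mathcal C_j$. For $j=2$ take $\zeta_0=(0,1)$. For $j=3$ take $\zeta_0=(-\beta\theta_0,1)$ with $\beta_0<\beta<1$. To check this choice, let $(\xi,\omega)=\alpha_1\ell_{\theta_1}+\alpha_2\ell_{\theta_2}\in\mathcal C_3+\mathcal C_3$. If $\alpha_1\alpha_2\le0$, then $|\omega|\le|\xi|$. If both $\alpha_i\le0$, then $\omega\le0$. If both $\alpha_i\ge0$, then $-\xi\cdot\theta_0\le\beta_0\omega$. These three conditions are closed, and $\zeta_0$ violates each of them. By symmetry, $-\zeta_0$ is also outside the closure.

Let $\Psi$ be a real Schwartz function with $\Psi(0)=1$ and spectrum within distance $\epsilon$ of $\pm\zeta_0$. Let $\chi_2\in C_c^\infty(\OO)$ be real and equal to $1$ near $p$. Put
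\[
\tilde a=c\tau^{-k}\Psi(\tau(X-p)),\qquad a=\chi_2\tilde a,\qquad a_1=a,\qquad a_2=-a .
\]
For small fixed $c>0$ we have $a_1,a_2\in\mathcal P$. Since $r\le N/2$,
\[
\norm a_{L^1}\le C\tau^{-k-N},\qquad\norm a_\B\le C\tau^{-k},\qquad\norm{a-\tilde a}_{L^1}+\norm{a-\tilde a}_\B\le C_l\tau^{-l}.
\]

\medskip\noindent\textbf{Step 3.} In $\OO$ the solution satisfies $u=v-G_0(au^m)$. For large $\tau$, iteration in $\B$ gives
\[
u^m=\sum_{l\ge0}U_l(a,v)\quad\text{in }\OO,\qquad U_0=v^m,\qquad\norm{U_l}_\B\le C(C\tau^{-k})^l .
\]
Each $U_l$ is a finite sum of terms built from $l$ factors $a$ and several factors $v$ by multiplication and by $G_0$. Its values in $\OO$ depend only on $v|_\OO$. By \eqref{eq:green},
\[
\lambda_a(f)-\lambda_{-a}(f)=2\int av_0(U_0+U_2)\,dX+O(\tau^{-k-N-4k}).
\]
Substitute \eqref{eq:split} and the splitting of $v_0$, and then replace $a$ by $\tilde a$. Up to $O(\tau^{-l})$ for every $l$, we are left with terms of four kinds. We fix $\epsilon$ small in terms of $m$, $\zeta_0$ and $\mathcal C_j$.
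\begin{itemize}
\item The terms from $U_0$ with fewer than $j$ factors $v^{\rm hi}$ vanish. Indeed, by Step 2 the spectrum of the integrand does not contain $0$.
\item The terms from $U_0$ with at least $j$ factors $v^{\rm hi}$ are $O(\tau^{-k-N-j\kappa})$.
\item The terms from $U_2$ with no factor $v^{\rm hi}$ vanish. Here the spectrum of the integrand lies within distance $C_m\epsilon\tau$ of $\{\pm\tau\zeta_0,\pm3\tau\zeta_0\}$.
\item The other terms from $U_2$ are $O(\tau^{-k-N-2k-\kappa})$.
\end{itemize}
Since $k>\kappa$ and $j\le3$, we conclude that
\[
\sup_{f\in\mathcal F}|\lambda_{a_1}(f)-\lambda_{a_2}(f)|\le C\tau^{-k-N-j\kappa},\qquad a_1(p)-a_2(p)=2c\tau^{-k}.
\]
Choosing $\tau$ so that $C\tau^{-k-N-j\kappa}=\delta$ finishes the proof. \qed

\appendix
\section{Auxiliary results}\label{app}

\subsection{A measurement function for the whole diamond}
Let $\chi_0\in C^\infty(\R)$ vanish on $(-\infty,0]$ and be positive on $(0,\infty)$. Put
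\[
v_0(x,t)=\int_{S^{n-1}}\chi_0(T-t-h(x,\theta))\,d\theta .
\]
Since $h(x,\theta)=x\cdot\theta-\min_{y\in\overline\Omega}y\cdot\theta$, this is a smooth superposition of plane waves. On $\overline\Omega$ we have $h\ge0$, so $v_0$ vanishes to infinite order at $t=T$. Finally, $v_0(x,t)>0$ exactly when $t<T-d_-(x)$.

\subsection{Proof of Lemma \ref{lem:poly}}
Let $N_i=\beta_i+\lceil\log_+(K/\delta)/\log R_i\rceil$. Let $P$ be the part of the Taylor series of $g$ that has degree at most $N_i$ in each $\eps_i$. Cauchy's estimates give
\[
|g-P|\le2^dK\sum_iR_i^{-N_i}\le2^dd\,\delta\quad\text{on }[-1,1]^d .
\]
Hence $|P|\le C\delta$ on this cube. Bernstein's inequality states that a polynomial $P_1$ of degree at most $N_1$ in one variable satisfies $|P_1'(y)|\le N_1(1-y^2)^{-1/2}\max_{[-1,1]}|P_1|$ for $|y|<1$. Using it on nested intervals gives $|P_1^{(l)}(0)|\le C_lN_1^l\max_{[-1,1]}|P_1|$. Apply this in each variable, and note that $\p^\beta g(0)=\p^\beta P(0)$. \qed

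\end{document}
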